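# Efficient Estimation for Random Dot Product Graphs of Unrestricted Dimension via Bethe–Hessian Shrinkage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact asymptotic minimax risk for estimating the edge probabilities of a random dot product graph when nothing is assumed about its dimension or eigenvalues. If the expected degrees are at most $D_1,\dots,D_n$, the minimax sum of squares error is $(\sqrt{32/27}+o(1))\sum_i\sqrt{D_i}$. The average degree may diverge arbitrarily slowly, the degrees may follow a power law, and the graph may be rich in triangles. Without a degree constraint, the minimax error is $(1+o(1))n^{3/2}/\sqrt8$. We also obtain the exact constants under a dimension bound and under a sparsity factor. The bounds are attained in polynomial time by shrinking the eigenvalues of a Bethe–Hessian pencil normalized by the fourth roots of the degree variances. The adjacency spectral embedding, even in the best dimension, can miss the minimax rate.

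*Keywords:* Asymptotic minimaxity; Degree heterogeneity; Eigenvalue shrinkage; Latent position graph; Sparse network.

## 1 Introduction

Random dot product graphs underlie much of the statistical theory of network embedding (Athreya et al., 2018). Each vertex has a latent vector, and two vertices are joined with probability equal to the inner product of their vectors. Xie and Xu (2019) asked whether spectral embedding estimates this model optimally. They showed that it does not, and that one Fisher scoring step attains the covariance of an oracle that knows all other latent positions. Xie (2024) and Wu and Xie (2022) extended efficient estimation to sparser graphs.

These results fix the dimension and place every latent direction far above the noise. Much of the model's appeal lies outside that regime. General positive definite kernels require a growing dimension (Tang et al., 2013). Sparse graphs with many triangles require a dimension nearly linear in the number of vertices (Seshadhri et al., 2020; Sansford et al., 2023). Many directions are then only partly recoverable, and Fisher information no longer describes the best possible error.

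For unbounded dimension, the available results give rates. These include bounds for singular value thresholding (Chatterjee, 2015; Xu, 2018), entrywise bounds for infinite-rank kernels (Tang and Cape, 2025), and minimax rates for graphons (Gao et al., 2015). The method of Guédon and Vershynin (2016) gives a dimension-free rate at any degree. To our knowledge, no counterpart of the efficiency theorem of Pinsker (1980) was known for this model.

This paper proves one. Its main step is a risk bound for a single estimator at every random dot product graph. The edge variances are arbitrary and unknown, and they may be concentrated on small neighborhoods. Only the degree scale has to diverge. Matching lower bounds give the exact minimax risk for prescribed degree bounds, for a prescribed dimension, and for a prescribed sparsity factor.

The closest exact results concern matrix denoising. Shabalin and Nobel (2013) and Gavish and Donoho (2017) found the optimal shrinker for fixed rank and constant variance; the function $R$ below is its loss. Donoho and Gavish (2014) found the minimax risk of soft thresholding, and Husson and Ko (2022) treat invariant priors of sublinear rank. For unequal variances, Guionnet et al. (2022), Pak et al. (2023) and Zhang and Mondelli (2024) obtain Bayes limits and algorithms at fixed rank with a known variance profile. Landa et al. (2026) equalize an unknown profile. The Bethe–Hessian is due to Saade et al. (2014), and finite-rank non-backtracking eigenvectors are analyzed by Bordenave et al. (2020) and Stephan and Massoulié (2020). Normalization by powers of the degrees is studied by Ali and Couillet (2018) and Park and Hao (2026).

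Section 2 gives the model and the motivation. Section 3 presents the estimator and its risk bound. Section 4 determines the minimax risks, and Section 5 discusses limitations. Proofs are in the appendices.

**Notations:** We write $\|M\|$, $\|M\|_F$ and $\|M\|_*$ for the spectral, Frobenius and nuclear norms, and $\|M\|_\square=\max\{x^TMy:x,y\in[-1,1]^n\}$. Functions of symmetric matrices, including the positive and negative parts $M_\pm$, act on eigenvalues. Operations on vectors are entrywise. A scalar added to a matrix means that multiple of $I$. The relation $a\sim b$ means $a/b\to1$.

## 2 Preliminaries

### 2.1 Background on random dot product graphs

For $\rho\in(0,1]$, let $\mathcal P(\rho)$ be the set of $n\times n$ positive semidefinite matrices with nonnegative entries and diagonal at most $\rho$. These are the matrices $P_{ij}=\rho x_i^Tx_j$, where the $x_i$ lie in a unit ball of any dimension and have nonnegative inner products.

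We observe a symmetric matrix $A$ with zero diagonal and independent entries $A_{ij}\sim\mathrm{Bernoulli}(P_{ij})$, $i<j$. The variance of the $i$th degree is
$$v_i=\sum_{j\ne i}P_{ij}(1-P_{ij}).$$
The minimax risk of a class $\mathcal C$ is
$$\mathfrak R(\mathcal C)=\inf_{\widehat P}\sup_{P\in\mathcal C}\mathbb E\|\widehat P-P\|_F^2 .$$
Define
$$R(\theta)=\begin{cases}\theta^2,&0\le\theta\le1,\\2-\theta^{-2},&\theta>1,\end{cases}\qquad c_*=\sup_{\theta>0}\frac{R(\theta)}\theta=\sqrt{\frac{32}{27}}.$$
The supremum is attained at $\theta_*=\sqrt{3/2}$.

### 2.2 Motivation: Estimating a single weak direction

This subsection is heuristic and is not used in the proofs. Let $W=\operatorname{diag}(w)$, and suppose $Y=W^{-1/2}AW^{-1/2}$ has the form $\theta_1uu^T+Z$. Let $S$ be the variance matrix of the noise $Z$, and let $\Sigma=\operatorname{diag}(S\mathbf 1)$. Formally,
$$(\theta+\Sigma/\theta-Z)^{-1}=\sum_{a\ge0}\theta^{-a-1}N_a,$$
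where $N_a$ sums over non-backtracking walks of length $a$. The terms with $a\ge1$ are nearly centered. Hence the Bethe–Hessian pencil $\theta+\Sigma/\theta-Y$ is singular near $\theta=\theta_1$, with null vector $\xi\approx\sum_a\theta_1^{-a}N_au$.

On the original scale, the loss involves
$$\xi^TW\xi\approx\sum_a\theta_1^{-2a}\,u^T\operatorname{diag}(S^aw)\,u .$$
The choice $w_i=\sqrt{v_i}$ gives $Sw=w$, so the variance profile drops out of this series. For $\theta_1>1$, the best multiple of $\xi\xi^T$ is then $\theta_1(1-\theta_1^{-2})^2$, and its loss is $(u^TWu)^2R(\theta_1)$. For sparse graphs, this normalization lies halfway between those of the adjacency and Laplacian embeddings.

## 3 Efficient Estimation via Bethe–Hessian Shrinkage

To make this idea work for many directions and slowly growing degrees, we replace eigendecompositions by projections onto a convex set. The inputs are $\rho$ and a bound $D\ge\max_iv_i$. Put $\tau=\sqrt D$, and let $\operatorname{proj}$ be the Frobenius projection onto
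$$\mathcal E=\{M\succeq0:\ \max_iM_{ii}\le b\},\qquad b=\rho\tau^{-1}\log\tau .$$

The tuning quantities are numbers $\epsilon,L_1,\eta,L$ and two functions $\phi,k$. Define
$$\psi(\theta)=\min\{\theta,(2L_1-\theta)_+\},\qquad\phi_0(\theta)=\psi(\theta)(1-\theta^{-2})^2\,1\{\theta>1\}.$$
The function $\phi$ is a smooth approximation of $\phi_0$ with $0\le\phi\le\phi_0$ and compact support in $(1,2L_1)$. The kernel is
$$k(x)=\chi(x)\frac{\eta}{\pi(x^2+\eta^2)}.$$
Here $\chi$ is smooth, equals one near zero, and is supported in $[-c/2,c/2]$, where $c=c(\epsilon,\phi)$ is the constant in Lemma A.2.

**Algorithm 1.**

1. Compute $\widehat Q=\operatorname{proj}(A/\tau-L)$ and the residual $B=A/\tau-\widehat Q$.
2. Set $\widehat w_i=\{\epsilon^2+\min(1,\sum_jB_{ij}^2)\}^{1/2}$ and $\widehat W=\operatorname{diag}(\widehat w)$. Set $\widehat Y=\widehat W^{-1/2}B\widehat W^{-1/2}$ and $\widehat\Sigma=\operatorname{diag}(\sum_j\widehat Y_{ij}^2)$.
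3. Compute
$$\widehat T=\iint\phi(\theta)k''(z)\operatorname{proj}\big(z-\theta-\widehat\Sigma/\theta+\widehat Y\big)\,dz\,d\theta,$$
$$\widehat G=2\operatorname{proj}(\widehat Y-L_1)-\operatorname{proj}(\widehat Y-2L_1).$$
4. Project $\widehat W^{1/2}(\widehat T+\widehat G)\widehat W^{1/2}$ onto the Frobenius ball of radius $(Ln\rho/\tau)^{1/2}$ about zero, obtaining $\widehat P^\flat$.

**Output:** $\widehat P=\tau(\widehat Q+\widehat P^\flat)$.

Each projection is a semidefinite program. The integral may be replaced by a sum of $O(D)$ terms (Appendix B). Since one may take $D\le n$, the algorithm runs in polynomial time.

**Theorem 1.** *For every $\epsilon\in(0,1)$ there are tuning quantities and a number $D_0$, depending only on $\epsilon$, with the following property. For all $n$, $\rho\in(0,1]$ and $D\ge D_0$, and every $P\in\mathcal P(\rho)$ with $\max_iv_i\le D$,*
$$\mathbb E\|\widehat P-P\|_F^2\le\operatorname{tr}\big\{V\,R(V^{-1/4}PV^{-1/4})\big\}+\epsilon n\rho\sqrt D,\tag{3.1}$$
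*where $V=\operatorname{diag}(v_i+\epsilon^2D)$. In particular, since $R(\theta)\le c_*\theta$,*
$$\mathbb E\|\widehat P-P\|_F^2\le c_*\sum_i\sqrt{v_i}\,P_{ii}+3\epsilon n\rho\sqrt D.\tag{3.2}$$

**Remark 1.** The theorem needs no rank bound, eigengap, lower bound on $P_{ij}$, or relation between $D$ and $n$. For example, it covers $P_{ij}=\exp(-\|z_i-z_j\|^2)$ for arbitrary points $z_i$ in any Euclidean space, with $\rho=1$. Projecting $\widehat P$ onto $\mathcal P(\rho)$ cannot increase the loss, and factoring the result gives latent positions.

**Proof sketch for Theorem 1.** At low degree, the noise has large localized eigenvalues. We show that deleting $o(n)$ vertices makes the noise pencil positive definite for $\theta>1$, whatever the variance profile. The algorithm does not need to find these vertices, because the projections are insensitive to the deletion. Step 3 then evaluates an approximate delta function of the pencil and recovers its null vectors with the normalization of Section 2.2. A walk expansion and the inequality $Sw\le w$ bound the loss.

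## 4 Application to the Exact Minimax Risk

In each theorem of this section, for every $\delta>0$, a polynomial-time estimator has maximal risk at most $1+\delta+o(1)$ times the minimax risk.

### 4.1 Prescribed degree bounds

Let $\mathcal P[D_1,\dots,D_n]$ consist of all $P\in\mathcal P(1)$ with $\sum_{j\ne i}P_{ij}\le D_i$ for every $i$. Write $\bar D=n^{-1}\sum_iD_i$.

**Theorem 2.** *Suppose that $\bar D\to\infty$, that $\bar D/n\to0$, and that*
$$\lim_{\omega\to\infty}\limsup_{n\to\infty}\frac1{n\bar D}\sum_iD_i1\{D_i>\omega\bar D\}=0.\tag{4.1}$$
*Then*
$$\mathfrak R(\mathcal P[D_1,\dots,D_n])\sim\sqrt{\frac{32}{27}}\ \sum_{i=1}^n\sqrt{D_i}.$$

Condition (4.1) is uniform integrability. It holds for power laws with any exponent greater than two.

**Example** (The adjacency spectral embedding misses the rate). Let $D\to\infty$ with $D\le n^{1/3}$. Give $n_2=\lfloor nD^{-3/4}\rfloor$ vertices the bound $D^{3/2}$ and all others the bound $D$. Condition (4.1) holds, and the minimax risk is of order $nD^{1/2}$.

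Place an Erdős–Rényi graph with edge probability $D^{3/2}/n_2$ on the first group. Divide the other vertices, apart from a remainder, into deterministic cliques of size $\lfloor D^{3/4}/2\rfloor$. By the semicircle law, with probability tending to one, a fixed positive fraction of the $n_2$ eigenvalues of the first block exceed $D^{3/4}$.

An adjacency spectral embedding that retains all these eigenvalues has loss at least of order $n_2D^{3/2}$, because that block of $P$ has rank one. An embedding that omits one of them omits every clique and has loss at least of order $nD^{3/4}$. Every choice of dimension is therefore worse than minimax by a factor of order at least $D^{1/4}$.

### 4.2 Prescribed dimension

**Theorem 3.** *Suppose $D\to\infty$, $D/n\to0$ and $d\sqrt D/n\to\beta\in(0,\infty)$. Let $\mathcal C$ consist of the matrices of rank at most $d$ in $\mathcal P[D,\dots,D]$. Then*
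$$\frac{\mathfrak R(\mathcal C)}{n\sqrt D}\to\begin{cases}2\beta-\beta^3,&\beta\le\sqrt{2/3},\\c_*,&\beta\ge\sqrt{2/3}.\end{cases}$$

The term $2\beta$ corresponds to the parametric cost $2dD$. Beyond the critical dimension $\sqrt{2/3}\,n/\sqrt D$, further dimensions cost nothing to first order. The estimator does not use $d$.

### 4.3 Prescribed sparsity factor

**Theorem 4.** *Suppose $\rho_n\to\rho_0\in[0,1]$ and $n\rho_n/(\log n)^2\to\infty$. Then*
$$\mathfrak R(\mathcal P(\rho_n))\sim c_*\max_{0\le\kappa\le1}\Big\{(1-\kappa)\sqrt{\kappa(1-\rho_0\kappa)}\Big\}\,(n\rho_n)^{3/2}.$$
*The constant is $1/\sqrt8$ when $\rho_0=1$ and $8\sqrt2/27$ when $\rho_0=0$. The upper bound needs only $n\rho_n\to\infty$.*

## 5 Discussion

For the unrestricted model, the minimax estimator needs the Bernoulli variances only through two weighted row sums at each vertex. Entrywise Fisher weights cannot improve its worst-case risk, although they may help at a particular $P$.

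Our results complement the fixed-dimensional theory and do not contain it, since the remainder in (3.1) dominates when the dimension is fixed. The lower bounds allow any latent vectors with nonnegative inner products, whereas Xie and Xu (2019) work in the positive orthant. We do not know whether Theorem 4 holds with the same constant below degree $(\log n)^2$. Indefinite kernels are not treated. Finally, the tuning quantities are chosen for the proof, and we make no claim about finite-sample performance.

## Appendix A. Some Technical Lemmas

Fix $\epsilon$ and the tuning quantities. Put $r=n\rho/\tau$, $w_i=(\epsilon^2+v_i/D)^{1/2}\in[\epsilon,\sqrt2]$ and $W=\operatorname{diag}(w)$. Define
$$Q=(P/\tau-L)_+,\qquad P^\flat=P/\tau-Q,\qquad H=W^{-1/2}P^\flat W^{-1/2},$$
$$Z=\tau^{-1}W^{-1/2}(A-\mathbb EA)W^{-1/2},\qquad S_{ij}=\mathbb EZ_{ij}^2,\qquad\Sigma=\operatorname{diag}(S\mathbf 1).$$
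Write $H=U\Lambda U^T$, where $\Lambda=\operatorname{diag}(\theta_j)\succ0$ and $U$ has orthonormal columns $u_j$. Put $X=U\Lambda^{1/2}$.

Constants $C$ depend only on $\epsilon$. Constants $C_\phi$ may also depend on $\phi$, but not on $\eta$ or $L$. Constants $C'$ may depend on all tuning quantities and on fixed lengths and exponents. Limits are taken along an arbitrary sequence of admissible $(n,\rho,D,P)$ with $\tau\to\infty$. We write $M\approx M'$ if $\|M-M'\|_F=o_{\mathbb P}(\sqrt r)$.

Since $(Sw)_i=v_i/(Dw_i)$ and $0\preceq P^\flat\preceq P/\tau$,
$$Sw\le w,\quad S^a\mathbf 1\le C\mathbf 1\ \ (a\ge0),\quad|Z_{ij}|\le C/\tau,\quad|H_{ij}|\le Cr/n,\quad\|H\|\le CL.\tag{A.1}$$
We use Grothendieck's inequality in the following form: for vectors $x_i,y_j$ in a Hilbert space,
$$\Big|\sum_{ij}M_{ij}\langle x_i,y_j\rangle\Big|\le2\|M\|_\square\max_i\|x_i\|\max_j\|y_j\|.\tag{A.2}$$

### A.1 Removing localized noise

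The first lemma combines the Gaussian comparison of van Handel (2017, Section 4) with a Lindeberg argument in the spirit of Montanari and Sen (2016). The matrix $\nu$ is the one appearing in the formula of Lehner (1999).

**Lemma A.1.** *Let $g$ be a deterministic vector with entries in a fixed compact subset of $(0,\infty)$, and let $\nu=\operatorname{diag}(1/g+Sg)$. There is a random diagonal $\Delta\succeq0$ with $\pm Z\preceq\nu+\Delta$ and $\mathbb E\operatorname{tr}\Delta=O(n\tau^{-1/4})$.*

*Proof.* Let $f(Z)=\max_{x\in[-1,1]^n}x^T(Z-\nu)x$. Restrict each $x_i$ to multiples of $1/\lceil\tau\rceil$. By unbiased random rounding, this changes $f$ by $O(n/\tau^2)$, because $Z$ has zero diagonal.

Replace the maximum by the soft maximum at inverse temperature $\beta=\tau^{1/3}$, at a cost of $O(n\beta^{-1}\log\tau)$. Its third derivative in any entry of $Z$ is $O(\beta^2)$. Replacing the entries one at a time by Gaussians of the same variance therefore changes its expectation by $O(\beta^2n/\tau)$.

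For Gaussian $Z$, write $a(x)=(Sx^2)^{1/2}$ and $u=x^2-y^2$. Then
$$\mathbb E(x^TZx-y^TZy)^2=\sum_{ij}S_{ij}(x_i-y_i)^2(x_j+y_j)^2+u^TSu\le\|p\|^2+u^TSu,$$
where $p=(x-y)(a(x)+a(y))$. Put $q=(x+y)(a(x)-a(y))$. Then $p+q=2(xa(x)-ya(y))$ and $p^Tq=u^TSu$. Since $\|p\|^2\le\|p+q\|^2-2p^Tq$, the increment is at most
$$4\|xa(x)-ya(y)\|^2+u^TS_-u .$$

The Sudakov–Fernique inequality says that, of two Gaussian vectors with equal means, the one with larger increments has the larger expected maximum (Chatterjee, 2005). It bounds the Gaussian expected maximum by
$$\mathbb E\max_x\Big\{2\sum_i\gamma_ix_ia_i(x)+\sum_i\zeta_ix_i^2-x^T\nu x\Big\},$$
with independent $\gamma\sim N(0,I)$ and $\zeta\sim N(0,S_-)$. Use $2\gamma_ix_ia_i\le x_i^2/g_i+g_i\gamma_i^2a_i^2$ and $(S_-)_{ii}\le(\sum_jS_{ij}^2)^{1/2}\le C/\tau$. The last display is then at most
$$\sum_j\mathbb E\Big|\sum_iS_{ij}g_i(\gamma_i^2-1)\Big|+\sum_i\mathbb E|\zeta_i|=O(n\tau^{-1/2}).$$
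Thus, for the original noise, $\mathbb Ef(\pm Z)=O(n\tau^{-1/3}\log\tau)$. Polarization also gives $\mathbb E\|Z-\nu\|_\square=O(n)$.

Now take $M\succeq0$ with diagonal at most one. Clip the coordinates of a $N(0,M)$ vector at $\pm2\sqrt{\log\tau}$. Each coordinate changes by $O(1/\tau)$ in $L^2$, so (A.2) gives
$$\langle Z-\nu,M\rangle\le4(\log\tau)f(Z)+O(\tau^{-1})\|Z-\nu\|_\square .$$
By semidefinite duality, the maximum of the left side over $M$ equals the least trace of a diagonal $\Delta_+\succeq0$ with $Z-\nu\preceq\Delta_+$. Construct $\Delta_-$ from $-Z$ in the same way and take $\Delta=\Delta_++\Delta_-$. ∎

Let $\mathcal I=[\theta_-,\theta_+]\subset(1,\infty)$ be the convex hull of the support of $\phi$.

**Lemma A.2.** *There are $c=c(\epsilon,\phi)\in(0,1)$ and a random coordinate projection $J$ such that $Z_*=JZJ$ and $K(\theta)=\theta+\Sigma/\theta-Z_*$ satisfy*
$$\|Z_*\|\le C,\qquad K(\theta)\succeq c\quad(\theta\in\mathcal I),\qquad\mathbb E\|Z-Z_*\|_\square\le C'n\tau^{-1/8}.$$

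*Proof.* Take $g=(\mathbf 1+tw)/\theta$. Since $Sw\le w$,
$$\nu_{ii}\le\theta+\frac{\Sigma_{ii}}\theta-tw_i\Big(\frac\theta{1+tw_i}-\frac1\theta\Big)\le\theta+\frac{\Sigma_{ii}}\theta-3c$$
for all $\theta\in\mathcal I$, once $t$ and then $c$ are small enough. Apply Lemma A.1 to $g=\mathbf 1$ and to these vectors $g$, with $\theta$ in a finite net of $\mathcal I$. Choose the net so that $\theta+\Sigma/\theta$ changes by at most $c$ between neighboring points.

Let $\Delta$ be the sum of the resulting diagonal matrices, and let $J$ select the coordinates with $\Delta_{ii}\le c$. The first two claims follow. Also $\pm Z\preceq C+\Delta$, so
$$|x^TZy|\le\|(C+\Delta)^{1/2}x\|\,\|(C+\Delta)^{1/2}y\|.\tag{A.3}$$
With $J^c=I-J$, we have $Z-Z_*=J^cZ+JZJ^c$ and $\operatorname{tr}J^c\le\operatorname{tr}\Delta/c$. Hence $\|Z-Z_*\|_\square\le C'\{\operatorname{tr}\Delta\,(n+\operatorname{tr}\Delta)\}^{1/2}$, which gives the last claim. ∎

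### A.2 Walk expansions

A *word* is a product of a fixed number of factors, each equal to $Z$ or to a bounded deterministic diagonal matrix. If $F$ is a linear combination of words, $F_*$ denotes the result of replacing $Z$ by $Z_*$. Define
$$N_0=I,\qquad N_1=Z,\qquad N_{a+1}=ZN_a-\Sigma N_{a-1}.$$

**Lemma A.3.** *Let $F$ be a word, and fix integers $a,a'\ge0$ and $p\ge1$.*

1. *For every $i$, $\mathbb E\|e_i^TFX\|^{2p}\le C'(r/n)^p$.*
2. *For bounded deterministic $\gamma$,*
$$X^TN_a^T\operatorname{diag}(\gamma)N_{a'}X\approx1\{a=a'\}\,X^T\operatorname{diag}(S^a\gamma)X.$$
*Also $\mathbb E\|N_aX\|_F^2\le(C+o(1))r$, with $C$ independent of $a$.*
3. *$F_*X\approx FX$. Consequently the first relation in part 2 also holds with $Z_*$ in place of $Z$.*
4. *$\Gamma FX\approx0$ and $\Gamma F_*X\approx0$, uniformly over bounded diagonal $\Gamma$ with $\|\Gamma\|_F^2\le\delta n$, whenever $\delta\to0$.*

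*Proof.* Expand matrix entries into walks. The expectation of a product of walks vanishes unless every edge is used at least twice. We have $\mathbb E|Z_{ij}|^m\le S_{ij}(C/\tau)^{m-2}$ for $m\ge2$, as well as $S_{ij}\le C/\tau^2$ and $S\mathbf 1\le C\mathbf 1$.

Fix a connected shape and the label of one vertex, and sum the other labels along a spanning tree. The total absolute contribution is $O(1)$. It is $O(1/\tau)$ unless the shape is a tree with every edge used exactly twice.

*Part 1.* We have $\|e_i^TFX\|^2=\sum_{jl}F_{ij}F_{il}H_{jl}$. All $2p$ walks start at $i$, and each entry of $H$ is at most $Cr/n$ in absolute value. This proves part 1. The case $p=2$ and Cauchy–Schwarz give part 4 for $F$.

*Part 2.* Two walks have nonzero covariance only if they share an edge. Therefore
$$\mathbb E\|X^T(F-\mathbb EF)X\|_F^2=\sum_{ijlm}\operatorname{cov}(F_{ij},F_{lm})H_{il}H_{jm}\le C'n(r/n)^2=o(r).$$
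Up to a matrix with absolute row and column sums $O(1/\tau)$, the mean $\mathbb EF$ is the diagonal matrix given by the doubled trees.

To evaluate it, consider the rooted tree of sequences $(i,i_1,\dots,i_a)$. Give the last edge of such a sequence the weight $S_{i_{a-1}i_a}^{1/2}$. Let $Z$ act as the weighted adjacency matrix, and let diagonal matrices act through the last label. The root entry of $F$ on this tree equals the doubled-tree sum up to $O(\tau^{-2})$, because a repeated label or an edge used four times costs a factor $C/\tau^2$.

Let $\chi_a$ be supported at depth $a$ and equal there to the product of the weights from the root. Then $Z\chi_a=\chi_{a+1}+\Sigma\chi_{a-1}$, so $N_a\chi_0=\chi_a$. The root entry of $N_a^T\operatorname{diag}(\gamma)N_{a'}$ is thus $1\{a=a'\}(S^a\gamma)_i$. Together with (A.1), this proves both statements.

*Part 3.* Since $\|Z_*\|\le C$, induction on the length reduces the claim to $(Z-Z_*)y\approx0$ for $y=FX$. Part 4 for the word $ZF$ gives $J^cZy\approx0$.

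Split $y=y'+y''$, where $y'$ keeps the rows $y_j$ with $\|y_j\|^2\le\tau^{1/8}r/n$. By (A.3),
$$\|JZJ^cy'\|_F^2\le C'(\operatorname{tr}\Delta)\,\tau^{1/8}r/n=o_{\mathbb P}(r).$$
By Cauchy–Schwarz, $\|JZJ^cy''\|_F^2\le\sum_j\kappa_j\|y_j''\|^2$, where $\kappa_j=\sum_{il}|Z_{ji}||Z_{il}|$. For Bernoulli entries $\mathbb E|Z_{ij}|\le C\tau S_{ij}$, so $\mathbb E\kappa_j^2\le C\tau^4$. Part 1 gives $\mathbb E\|y_j''\|^4\le C'(r/n)^2\tau^{-(p-2)/8}$. Taking $p=35$ makes the expected sum $o(r)$. This proves part 3, and part 4 for $F_*$ follows. ∎

Put $G(\theta)=K(\theta)^{-1}$. Let $\Xi$ have columns $\phi(\theta_j)^{1/2}\theta_jG(\theta_j)u_j$, taken to be zero when $\theta_j\notin\mathcal I$. Put $T=\Xi\Xi^T$.

**Lemma A.4.** *Uniformly on $\mathcal I$, $X^TG(\theta)X\approx\Lambda/\theta$. Moreover, $\|\Xi\|\le C'$, and $\Gamma\Xi\approx0$ for $\Gamma$ as in Lemma A.3(4). Finally,*
$$\|W^{1/2}\{T-\psi(H)\}W^{1/2}\|_F^2\le\operatorname{tr}\{W^2R(H)\}+C\|\phi-\phi_0\|_\infty r+o_{\mathbb P}(r).$$

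*Proof.* The recursion for $N_a$ telescopes to
$$G(\theta)-\sum_{a=0}^m\theta^{-a-1}N_{a*}=G(\theta)\big\{\theta^{-m-1}N_{m+1,*}-\theta^{-m-2}\Sigma N_{m*}\big\}.\tag{A.4}$$
By Lemma A.3, the right side applied to $X$ has Frobenius norm $\theta_-^{-m}O_{\mathbb P}(\sqrt r)$. This holds uniformly in $\theta$, with a limiting bound independent of $m$. Take the limit along the sequence and then let $m\to\infty$. Lemma A.3(2) gives the first claim.

Put $\Phi=\phi(\Lambda)^{1/2}$ and $\Xi_m=\sum_{a\le m}N_{a*}U\Lambda^{-a}\Phi$. Applying (A.4) column by column gives the same error bound for $\Xi-\Xi_m$. Lemma A.3(4) then yields $\Gamma\Xi\approx0$. The identity
$$\Xi=\Big\{\theta_+G(\theta_+)U1_{\mathcal I}(\Lambda)-\int_{\mathcal I}(\theta G(\theta))'\,U1_{[\theta_-,\theta]}(\Lambda)\,d\theta\Big\}\Phi$$
shows that $\|\Xi\|\le C'$.

Let $\Upsilon=U\psi(\Lambda)^{1/2}$ and $W_a=\operatorname{diag}(S^aw)\preceq W$. Lemma A.3 gives
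$$\Xi^TW\Upsilon\approx\Phi U^TW\Upsilon,\qquad\Xi^TW\Xi\approx\sum_{a\ge0}\Phi\Lambda^{-a}U^TW_aU\Lambda^{-a}\Phi .$$
For the second relation, first replace one factor $\Xi$ by $\Xi_m$, using $\|\Xi\|\le C'$. Then replace the other by $\Xi_{m'}$, using that $\|\Xi_m\|$ is bounded for fixed $m$. Let $m'\to\infty$ before $m\to\infty$.

The loss in the lemma equals $\|\Xi^TW\Xi\|_F^2-2\|\Xi^TW\Upsilon\|_F^2+\|\Upsilon^TW\Upsilon\|_F^2$. Up to $o_{\mathbb P}(r)$, it is therefore
$$\sum_{a,a'\ge0}\|W_a^{1/2}e_{aa'}(H)W_{a'}^{1/2}\|_F^2,$$
where $e_{00}=\phi-\psi$ and otherwise $e_{aa'}(\theta)=\phi(\theta)\theta^{-a-a'}$. Since $w_iw_j\le(w_i^2+w_j^2)/2$, each summand is at most $\operatorname{tr}\{W^2e_{aa'}(H)^2\}$.

For $\theta\le1$, we have $\sum e_{aa'}^2=\theta^2$. For $\theta>1$,
$$\sum_{a,a'}e_{aa'}^2=\psi^2\{1-(1-\theta^{-2})^2\}+\frac{(\phi_0-\phi)^2}{(1-\theta^{-2})^2}\le R(\theta)+\|\phi-\phi_0\|_\infty\,\theta .$$
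The bound $\operatorname{tr}H\le Cr$ completes the proof. ∎

### A.3 Recovering the null vectors

**Lemma A.5.** *For $\eta$ below a threshold depending only on $\epsilon$ and $\phi$,*
$$\Big\|\int\phi(\theta)\,k(K(\theta)-H)\,d\theta-T\Big\|_F\le C_\phi\eta^{1/3}\sqrt r+o_{\mathbb P}(\sqrt r).$$

*Proof.* Let $p_\eta(x)=\pi^{-1}\operatorname{Im}(x-i\eta)^{-1}$ and $q=p_\eta-k$. Then $q(\pm\infty)=0$ and $|q'(x)|\le C_\phi\eta/(1+x^2)$. Hence
$$|q(x)-q(y)|\le C_\phi\eta\,|(x-i)^{-1}-(y-i)^{-1}|.$$
Expanding in the eigenbases of $K-H$ and $K$ gives
$$\|q(K-H)-q(K)\|_F\le C_\phi\eta\|(K-H-i)^{-1}-(K-i)^{-1}\|_F\le C_\phi\eta\sqrt r .$$
For the last step, split the spectrum of $H$ at one. The lower part has squared Frobenius norm at most $\operatorname{tr}H$, and the upper part has rank at most $\operatorname{tr}H$. Since $k(K)=0$, we may replace $k(K-H)$ by $p_\eta(K-H)-p_\eta(K)$.

Put $G_\eta=(K-i\eta)^{-1}=G+i\eta G_\eta G$. The Woodbury identity gives
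$$(K-H-i\eta)^{-1}-G_\eta=G_\eta U\widetilde\Psi U^TG_\eta,\qquad\widetilde\Psi=(\Lambda^{-1}-U^TG_\eta U)^{-1}.$$
We compare this with
$$F_\eta(\theta)=G_\eta U\Psi_\eta U^TG_\eta,\qquad\Psi_\eta=(\Lambda^{-1}-\theta^{-1}-i\eta U^TG_\eta GU)^{-1}.$$

Let $\theta=x-iy$, with $x\in\mathcal I$ and small $y\ge0$. The Hermitian part of $G_\eta G$ is bounded below by $1/C_\phi$. Thus $\operatorname{Im}\Psi_\eta^{-1}\preceq-(y+\eta)/C_\phi$, and $F_\eta$ is analytic in this strip.

Write $\Psi_\eta^{-1}=\Lambda^{-1}+I-M$, where $\|M\|\le C_\phi$. Then
$$\Psi_\eta=(\Lambda^{-1}+I)^{-1}(I+M\Psi_\eta)=(I+\Psi_\eta M)(\Lambda^{-1}+I)^{-1}.$$
Since $\|(\Lambda^{-1}+I)^{-1}\|_F^2\le\operatorname{tr}H$, it follows that
$$\|\Psi_\eta\|+r^{-1/2}\|\Psi_\eta\|_F+\|\Lambda^{-1/2}\Psi_\eta\|+\|\Psi_\eta\Lambda^{-1/2}\|\le\frac{C_\phi}{y+\eta}.\tag{A.5}$$
These bounds also hold for $\eta=0$ and $y>0$. For real $\theta$ they hold for $\widetilde\Psi$, since $\operatorname{Im}G_\eta=\eta(K^2+\eta^2)^{-1}$. By Lemma A.4, uniformly on $\mathcal I$,
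$$\widetilde\Psi-\Psi_\eta=\widetilde\Psi\Lambda^{-1/2}(X^TGX-\Lambda/\theta)\Lambda^{-1/2}\Psi_\eta\approx0 .$$

Now define $I_\eta(y)=\int\{\phi(x)-iy\phi'(x)\}F_\eta(x-iy)\,dx$. Integration by parts gives
$$I_\eta'(y)=y\int\phi''(x)F_\eta(x-iy)\,dx .$$
By (A.5), $\|I_\eta'(y)\|_F\le C_\phi\sqrt r$, including for $\eta=0$. The resolvent identity and (A.5) give $\|I_\eta(y)-I_0(y)\|_F\le C_\phi\eta y^{-2}\sqrt r$. Taking $y=\eta^{1/3}$ yields
$$\|I_\eta(0)-I_0(0+)\|_F\le C_\phi\eta^{1/3}\sqrt r .$$
Finally,
$$F_0(\theta)=\sum_j\frac{\theta\theta_j}{\theta-\theta_j}\,G(\theta)u_ju_j^TG(\theta),$$
and $G$ is real on $\mathcal I$. The Sokhotski–Plemelj formula gives $\pi^{-1}\operatorname{Im}I_0(0+)=T$. ∎

### A.4 Projections and low-rank perturbations

Part 2 of the next lemma adapts the soft-thresholding argument of Koltchinskii et al. (2011).

**Lemma A.6.**

1. *For symmetric $M,E_1,E_2$,*
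$$\|\operatorname{proj}(M+E_1+E_2)-\operatorname{proj}M\|_F\le\|E_1\|_F+2(b\|E_2\|_\square)^{1/2}.$$
2. *If $M\in\mathcal E$ and $t\ge2\|E\|$, then*
$$\|\operatorname{proj}(M+E-t)-(M-t)_+\|_F^2\le4\|E\|^2\operatorname{tr}(M)/t .$$
3. *Uniformly in $\theta\in\mathcal I$ and $|z|\le c/2$, the matrix $M=z-K(\theta)+H$ satisfies $\operatorname{proj}M\approx M_+$.*

*Proof.* Any convex projection satisfies $\|\operatorname{proj}M'-\operatorname{proj}M\|_F^2\le\langle M'-M,\operatorname{proj}M'-\operatorname{proj}M\rangle$. Apply Cauchy–Schwarz to $E_1$ and (A.2) to $E_2$ to obtain part 1.

For part 2, write $\widehat M$ for the projection and $\Theta=\widehat M-(M-t)_+$. Since $(M-t)_+\in\mathcal E$, the variational inequality gives
$$\|\Theta\|_F^2\le\langle E,\Theta\rangle-\langle(t-M)_+,\widehat M\rangle .$$
Let $\Pi$ be the spectral projection of $M$ on $[0,t/2]$. Then $\Pi\Theta\Pi=\Pi\widehat M\Pi\succeq0$, so $\langle E,\Pi\Theta\Pi\rangle\le\langle(t-M)_+,\widehat M\rangle$. The matrix $\Theta-\Pi\Theta\Pi$ has rank at most $4\operatorname{tr}(M)/t$ and Frobenius norm at most $\|\Theta\|_F$. Part 2 follows.

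For part 3, $M\preceq H$ implies $\operatorname{tr}M_+\le Cr$. Hence the coordinate projection $\Gamma$ onto $\{i:(M_+)_{ii}>b\}$ has rank at most $Cn/\log\tau$. Let $\Pi$ now project onto the positive eigenspace of $M$. Choose a constant $C_0$ with $c/2\preceq K-z\preceq C_0$. Iterating $\Pi(C_0+M_+)=(C_0-K+z)\Pi+H\Pi$ gives
$$\Pi=\sum_{m\ge0}(C_0-K+z)^mH\,\Pi\,(C_0+M_+)^{-m-1}.$$
The $m$th term has Frobenius norm at most $C'(1-c/(2C_0))^m\sqrt r$. Each $(C_0-K+z)^m$ is a combination of fixed words in $Z_*$ with bounded coefficients. Lemma A.3(4) therefore gives $\Gamma\Pi\approx0$ uniformly, and so $\Gamma M_+^{1/2}\approx0$.

The matrix $M'=(I-\Gamma)M_+(I-\Gamma)$ belongs to $\mathcal E$. It satisfies $M'\approx M_+$ and
$$\langle M_-,M'\rangle=\|M_-^{1/2}\Gamma M_+^{1/2}\|_F^2=o_{\mathbb P}(r).$$
For every $M''\succeq0$,
$$\|M-M''\|_F^2=\|M_-\|_F^2+\|M''-M_+\|_F^2+2\langle M_-,M''\rangle .$$
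Comparing $M''=\operatorname{proj}M$ with $M''=M'$ proves part 3. ∎

**Lemma A.7.** *For every $\delta>0$ there is $C_\delta$ such that, for all $M,M'\succeq0$,*
$$\|R(M)-R(M')\|_*\le\delta\operatorname{tr}(M+M')+C_\delta\operatorname{rank}(M-M').$$

*Proof.* Put $u=\theta/(1+\theta)$. The function $R(\theta)/u$ extends continuously to $u\in[0,1]$. Hence some polynomial $p$ satisfies $|R(\theta)-p(u)|\le\delta u\le\delta\theta$. The difference $p(u(M))-p(u(M'))$ has bounded norm and rank at most $(\deg p)\operatorname{rank}(M-M')$. ∎

## Appendix B. Proof of Theorem 1

**Step 1: The pilot.** We have $A/\tau=P/\tau+W^{1/2}Z_*W^{1/2}+E_2$, where $\mathbb E\|E_2\|_\square\le C'n\tau^{-1/8}$. The term $E_2$ includes the missing diagonal of $P/\tau$. Note that $bn=r\log\tau$. For $L$ large, Lemma A.6 gives
$$\|\widehat Q-Q\|_F\le C\sqrt{r/L}+\xi,\qquad\mathbb E\xi^2=o(r).\tag{B.1}$$

**Step 2: The estimated weights.** The matrix
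$$B-W^{1/2}ZW^{1/2}=P^\flat+Q-\widehat Q-\operatorname{diag}(P)/\tau$$
has expected squared Frobenius norm at most $C'r\le C'n/\tau$. Since $\mathbb E\|Z\|_F^2\le Cn$,
$$\mathbb E\sum_{ij}|B_{ij}^2-w_iw_jZ_{ij}^2|\le C'n\tau^{-1/2}.$$
For bounded deterministic $\gamma$, the sum $\sum_j\gamma_jZ_{ij}^2$ has variance $O(\tau^{-2})$. It follows that $\mathbb E\sum_i|\widehat w_i-w_i|\le C'n\tau^{-1/2}$. Applying Cauchy–Schwarz to $\sum_i|\widehat w_i-w_i|\sum_jZ_{ij}^2$ then gives
$$\mathbb E\|\widehat\Sigma-\Sigma\|_\square\le C'n\tau^{-1/4}.$$

Let $\Gamma=(W\widehat W^{-1})^{1/2}$, which is bounded. Then
$$\widehat Y=\Gamma(H+Z)\Gamma+\widehat W^{-1/2}\{Q-\widehat Q-\operatorname{diag}(P)/\tau\}\widehat W^{-1/2}.$$
Apply the bound $\|\Gamma M\Gamma-M\|_\square\le C\|M\|\sqrt n\,\|\Gamma-I\|_F$ to $M=H+Z_*$, and use Lemma A.2 for $Z-Z_*$. We obtain
$$\widehat Y=H+Z_*+E_1+E_2,\qquad\|E_1\|_F\le C\|\widehat Q-Q\|_F,\qquad\mathbb E\|E_2\|_\square\le C'n\tau^{-1/8}.$$

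**Step 3: The shrinkage terms.** For large $\tau$, we have $H\in\mathcal E$. Also $2(\theta-L_1)_+-(\theta-2L_1)_+=\theta-\psi(\theta)$. For $L_1$ large, Lemma A.6(1,2) gives
$$\|\widehat G-\{H-\psi(H)\}\|_F\le C(L_1^{-1/2}+L^{-1/2})\sqrt r+o_{\mathbb P}(\sqrt r).$$
The identity $k(x)=\int k''(z)(z-x)_+\,dz$, Lemma A.6(1,3) and Lemma A.5 give
$$\|\widehat T-T\|_F\le\big\{C_\phi\eta^{1/3}+C\|\phi\|_1\|k''\|_1L^{-1/2}\big\}\sqrt r+o_{\mathbb P}(\sqrt r).$$

**Step 4: Undoing the normalization.** Put $M=T+H-\psi(H)$. Both $\Xi$ and $X$ have bounded spectral norm. Lemmas A.3(4) and A.4, applied to $\widehat W^{1/2}-W^{1/2}$, give
$$\widehat W^{1/2}M\widehat W^{1/2}\approx W^{1/2}MW^{1/2}=P^\flat+W^{1/2}\{T-\psi(H)\}W^{1/2}.$$
We have $\|P^\flat\|_F^2\le Lr$. The last projection in Algorithm 1 therefore does not increase the error, and it ensures $\|\widehat P^\flat-P^\flat\|_F\le2\sqrt{Lr}$. Our bounds in probability thus pass to second moments. By (B.1) and Lemma A.4,
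$$\begin{aligned}\tau^{-1}\big(\mathbb E\|\widehat P-P\|_F^2\big)^{1/2}\le{}&\big[\operatorname{tr}\{W^2R(H)\}+C\|\phi-\phi_0\|_\infty r\big]^{1/2}\\&+\big\{CL_1^{-1/2}+C_\phi\eta^{1/3}+C(1+\|\phi\|_1\|k''\|_1)L^{-1/2}+o(1)\big\}\sqrt r .\end{aligned}$$

**Step 5: Choice of tuning.** Let $\widetilde P=V^{-1/4}PV^{-1/4}=\tau^{-1}W^{-1/2}PW^{-1/2}$. Both $\widetilde P$ and $H$ have trace at most $Cr$, and their difference has rank at most $r/L$. By Lemma A.7,
$$\operatorname{tr}\{W^2R(H)\}\le\operatorname{tr}\{W^2R(\widetilde P)\}+(C\delta+2C_\delta/L)r .$$
Both traces in this display are at most $Cr$.

Choose $\delta$, $L_1$, $\phi$, $\eta$ and $L$, in this order, so that the total excess after squaring is at most $(\epsilon/2+o(1))r$. Since $V=\tau^2W^2$ and $\tau^2r=n\rho\sqrt D$, this proves (3.1) along every sequence with $D\to\infty$. The existence of $D_0$ follows by contradiction. ∎

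For computation, divide the domain of integration into cells of side $1/\tau$ and hold the projection constant on each cell. Its argument changes by a diagonal matrix with $\square$-norm $O_{\mathbb P}(n/\tau)$. By Lemma A.6(1), $\widehat T$ changes by $o_{\mathbb P}(\sqrt r)$, so the proof is unaffected.

## Appendix C. Proofs of Theorems 2, 3 and 4

### C.1 A lower bound for one block

The passage from Gaussian to Bernoulli observations below follows the information-theoretic approach of Deshpande et al. (2017).

**Lemma C.1.** *Fix $\lambda>1$. Let $m\to\infty$, $p=p_m\in(0,1)$ and $v=p(1-p)$, and let the integer $\ell=\ell_m$ satisfy $\log m\ll\ell\ll mv/\log m$. There is a prior on $m\times m$ positive semidefinite matrices $P$ of rank at most $\ell+1$ such that*
$$\max_{i\ne j}|P_{ij}-p|=o(v),\qquad\max_iP_{ii}\le p+(1+o(1))\lambda\ell\sqrt{v/m}.$$
*Under this prior, the Bayes risk for estimating $P$ from $A$ is at least $(1-o(1))\,mv\,\ell R(\lambda)$.*

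*Proof.* Let $H=\lambda\Pi$, where $\Pi$ is a uniformly random orthogonal projection of rank $\ell$.

*Gaussian observations.* Observe $Y=H+Z$, where $Z$ is a Gaussian orthogonal ensemble with off-diagonal variance $1/m$. The posterior mean $\widehat H(Y)$ is the gradient of a convex, orthogonally invariant function. The posterior covariance is $2/m$ times its Jacobian.

If $Y=\sum_iy_ie_ie_i^T$, invariance gives $\widehat H=\sum_ih_ie_ie_i^T$, with $h_i\ge0$ and $\sum_ih_i=\lambda\ell$. In the direction $e_ie_j^T+e_je_i^T$, the Jacobian has eigenvalue $(h_i-h_j)/(y_i-y_j)\ge0$. Thus, for every $\delta>0$, the Bayes risk is at least
$$\frac2m\mathbb E\sum_{i<j}\frac{(h_i-h_j)(y_i-y_j)}{(y_i-y_j)^2+\delta^2}=2\,\mathbb E\sum_ih_i\operatorname{Re}\frac1m\operatorname{tr}(y_i+i\delta-Y)^{-1}.$$

Since $\ell=o(m)$, the semicircle law applies to $Y$. Put $g(z)=(z-\sqrt{z^2-4})/2$ and $f(y)=\operatorname{Re}g(y+i\delta)$. The last display equals
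$$2\,\mathbb E\langle\widehat H,f(Y)\rangle+o(\ell)=2\,\mathbb E\langle H,f(Y)\rangle+o(\ell).$$

Take a unit vector in the range of $\Pi$. By the Schur complement formula, its spectral measure under $Y$ converges to the law $\mu$ with Stieltjes transform $1/\{z-\lambda-g(z)\}$. This law has mean $\lambda$. It has an atom of mass $1-\lambda^{-2}$ at $\lambda+1/\lambda$, and the rest of its mass lies in $[-2,2]$.

For $y\ge-2$, we have $2\operatorname{Re}g(y+i0)=y-\sqrt{(y^2-4)_+}$. Letting $\delta\to0$ shows that the Bayes risk is at least
$$\lambda\ell\{\lambda-(1-\lambda^{-2})(\lambda-\lambda^{-1})\}-o(\ell)=\ell R(\lambda)-o(\ell).$$

*Conditioning.* By concentration of beta variables and polarization,
$$\max_{ij}|\Pi_{ij}-1\{i=j\}\ell/m|=O(\sqrt{\ell\log m}/m)$$
with probability tending to one. Condition the prior on this event and set $P=p\mathbf 1\mathbf 1^T+\sqrt{mv}\,H$. The stated entry bounds follow.

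Conditioning lowers the Gaussian Bayes risk by at most $o(\ell)$, since $\|H\|_F^2=\lambda^2\ell$. The diagonal entries contribute only $O(\ell^2/m)=o(\ell)$. Let $\mathcal M(t)$ be the Bayes risk for the off-diagonal entries of $H$ when only those entries are observed, with Gaussian noise of variance $1/(mt)$. By scaling,
$$\mathcal M(t)\ge\ell R(\lambda\sqrt t)/t-o(\ell)\qquad\text{for fixed }t\ge1 .$$

*Bernoulli observations.* Let $I_G(t)$ be the mutual information in this Gaussian experiment. Let $I_B(t)$ be the mutual information when $A$ is observed as well. Both are concave, with derivative $m/4$ times the corresponding Bayes risk (Guo et al., 2005).

Suppose $|\vartheta|\le\delta v$. Whatever the law of $\vartheta$, a $\mathrm{Bernoulli}(p+\vartheta)$ observation and a $N(\vartheta,v)$ observation each carry information $(1+O(\delta))\operatorname{var}(\vartheta)/(2v)$. For the first, use Taylor's formula. For the second, use the derivative identity just quoted and Pinsker's inequality.

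Replace the entries of $A$ one at a time by Gaussian observations, applying this fact conditionally on all other observations. By the chain rule,
$$|I_B(t)-I_G(1+t)|\le o(1)\sum_{i<j}\mathbb E(P_{ij}-p)^2/v=o(m\ell).$$
For fixed $t>0$, concavity now bounds the Bayes risk for $H$ given $A$ below by
$$\frac4{mt}\{I_B(t)-I_B(0)\}\ge\mathcal M(1+t)-o(\ell).$$
Let $t\to0$ and multiply by $mv$. ∎

### C.2 Proof of Theorem 2

Condition (4.1) implies that $\sum_i\sqrt{D_i}$ has order $n\sqrt{\bar D}$.

*Upper bound.* Apply Algorithm 1 to the vertices with $D_i\le\omega\bar D$, with $\rho=1$ and $D=\omega\bar D$. By (3.2), the risk on this block is at most $c_*\sum_i\sqrt{D_i}+3\epsilon n\sqrt{\omega\bar D}$.

On the remaining pairs, use least squares over positive semidefinite matrices with diagonal at most one, as in the approach of Guédon and Vershynin (2016). Let $E$ be the noise restricted to these pairs. The basic inequality and (A.2) bound the loss by a constant times $\|E\|_\square+n$. Bernstein's inequality and a union bound over sign vectors give
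$$\mathbb E\|E\|_\square=O\Big(\Big\{n\sum_iD_i1\{D_i>\omega\bar D\}\Big\}^{1/2}+n\Big).$$
Choose $\omega$ large and then $\epsilon$ small.

*Lower bound.* Let $m=\lceil\min\{\bar D^{5/4},(n\bar D)^{1/2}\}\rceil$, so that $\bar D\ll m\ll n$. Sort the vertices with $\bar D/\omega\le D_i\le\omega\bar D$ by their bounds and divide them into consecutive groups of size $m$. Leave all other vertices isolated.

For a group whose smallest bound is $D'$, apply Lemma C.1 with
$$\lambda=\theta_*,\qquad p=(1-\delta)D'/m,\qquad\ell=\big\lfloor(1-\delta)\lambda^{-1}\sqrt{m/v}\big\rfloor .$$
Here $\ell$ has order $m/\sqrt{\bar D}$ and $mv$ has order $\bar D$. The hypotheses therefore hold uniformly over the groups. With independent blocks and zeros between them, the prior is eventually supported on $\mathcal P[D_1,\dots,D_n]$.

Each group contributes at least
$$(1-o(1))(1-\delta)^{3/2}\,\frac{R(\lambda)}\lambda\,m\sqrt{D'}.$$
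Because the groups are sorted,
$$\sum_{\text{groups}}m\sqrt{D'}\ge\sum_i\sqrt{D_i}-2n\sqrt{\bar D/\omega}-2m\sqrt{\omega\bar D}.$$
Let $n\to\infty$, then $\omega\to\infty$ and $\delta\to0$. ∎

### C.3 Proof of Theorem 3

Let $\beta'=\min\{\beta,\sqrt{2/3}\}$. For $\theta>0$,
$$R(\theta)\le2-3\beta'^2+2\beta'^3\theta .$$
For $\theta\ge1$ this is the arithmetic–geometric mean inequality. For $\theta\le1$ it follows from convexity and the endpoint values. Since $R(0)=0$, the trace in (3.1) is at most
$$(1+\epsilon^2)\big\{(2-3\beta'^2)dD+2\beta'^3n\sqrt D\big\}.$$
This gives the upper bound.

For the lower bound, use the construction in Section C.2 with $\lambda=1/\beta'$. Its total rank is at most $(1+o(1))(1-\delta)^{1/2}\beta'n/\sqrt D$, which is eventually below $d$. Finally, $R(\lambda)/\lambda=2\beta'-\beta'^3$. ∎

### C.4 Proof of Theorem 4

*Upper bound.* Write $\rho=\rho_n$ and apply Theorem 1 with $D=n\rho$, so that $r=\sqrt D\to\infty$. For $P\ne0$, put
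$$P'=P-\frac{P\mathbf 1\mathbf 1^TP}{\mathbf 1^TP\mathbf 1}\succeq0 .$$
By Lemma A.7, replacing $P$ by $P'$ in the trace in (3.1) changes it by $o(D^{3/2})$. The risk is therefore at most $c_*\sum_i\sqrt{v_i}P'_{ii}+(3\epsilon+o(1))D^{3/2}$.

Let $m_i=(P\mathbf 1)_i/D\in[0,1]$, with average $\bar m$. Then $P'_{ii}\le\rho(1-m_i^2/\bar m)$. By Jensen's inequality, $\sqrt{v_i}\le\sqrt D\,f(m_i)$, where
$$f(x)=\max_{0\le t\le x}\sqrt{t(1-\rho t)}$$
is nondecreasing and concave. Chebyshev's sum inequality and Jensen's inequality give
$$\frac1n\sum_if(m_i)\Big(1-\frac{m_i^2}{\bar m}\Big)\le f(\bar m)(1-\bar m)\le\max_\kappa(1-\kappa)\sqrt{\kappa(1-\rho\kappa)}.$$

*Lower bound.* Fix $\kappa\in(0,1)$ and apply Lemma C.1 with
$$m=n,\qquad p=\kappa\rho,\qquad\lambda=\theta_*,\qquad\ell=\big\lfloor(1-\delta)(1-\kappa)\rho\,\theta_*^{-1}\sqrt{n/v}\big\rfloor .$$
Since $\ell$ has order $\sqrt{n\rho}$, the hypotheses follow from $n\rho\gg(\log n)^2$. The prior is eventually supported on $\mathcal P(\rho)$. Its Bayes risk is at least
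$$(1-\delta-o(1))\,c_*(1-\kappa)\sqrt{\kappa(1-\rho\kappa)}\,(n\rho)^{3/2}.$$
Let $\delta\to0$ and maximize over $\kappa$. The maximizer is $1/4$ when $\rho_0=1$ and $1/3$ when $\rho_0=0$, which gives the two stated constants. ∎
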